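\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rk}{\operatorname{rank}}
\title{The optimal width of definable clique expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A decomposer is a transduction in monadic second-order logic (MSO) that turns a graph into a clique expression for it.
We prove that the least width of a decomposer for the graphs with a clique expression of width $k$ is exactly $2^{k-1}$.
Width $k$ becomes possible once the vertices are linearly ordered, and for rankwidth the optimum can be reached without an order.
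\end{abstract}

\section{Introduction}

\subsection{Motivation and our results}

Many arguments in the logic of graphs begin with a decomposition, so it matters whether logic can find one in the graph alone.
For bounded treewidth, Boja\'nczyk and Pilipczuk constructed tree decompositions of bounded width by an MSO transduction~\cite{BP16}, and later showed that the width can be made optimal~\cite{BP22}.
Boja\'nczyk, Grohe, and Pilipczuk constructed clique expressions of bounded width for graphs of bounded linear cliquewidth~\cite{BGP}.
After their main theorem they proposed two improvements: to cover all graphs of bounded cliquewidth, and to produce expressions of optimum width.
Siebertz recently achieved the first~\cite{S}.
His transduction maps graphs of cliquewidth at most $k$ to expressions of some width $\ell$, for which no explicit bound is given.

We determine the best possible $\ell$.
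Like both of these papers, we use expressions whose join operation takes any number of unordered inputs.
Following~\cite{BGP}, the \emph{cliquewidth} of a graph is the least width of such an expression.
A \emph{decomposer of width $\ell$} is an MSO transduction all of whose outputs on a graph $G$ are expressions of width at most $\ell$ that define $G$, when each leaf is identified with the input vertex of which it is a copy.
It \emph{accepts} $G$ if it has an output on $G$.

\begin{theorem}\label{thm:main}
For every positive integer $k$, there is a decomposer of width $2^{k-1}$ that accepts every graph of cliquewidth at most $k$.
No decomposer of smaller width accepts all these graphs, even if its formulas may use modulo counting.
\end{theorem}

Thus, the second improvement proposed in~\cite{BGP} is possible exactly for $k\leq2$.
The theorem in~\cite{S} measures its input by the \emph{classical cliquewidth} of Courcelle and Olariu~\cite{CO}, which lies between the cliquewidth and twice the cliquewidth~\cite{BGP}.
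So that theorem holds with $\ell=2^{k-1}$.
For this measure of the input we prove $\ell\geq2^{k-2}$, and we do not determine the remaining factor of two.

The exponential loss is caused by symmetry, and it disappears in two natural settings.

\begin{theorem}\label{thm:order}
For every positive integer $k$, there is an MSO transduction that maps every graph of cliquewidth at most $k$, with an arbitrary linear order on its vertices, to at least one expression of width at most $k$.
Every output defines the input graph on its leaves.
\end{theorem}

\begin{theorem}\label{thm:rank}
For every positive integer $k$, there is an MSO transduction that maps every graph of rankwidth at most $k$ to at least one rooted tree whose leaves are its vertices.
In every output, the leaves below any set of siblings form a set of cut-rank at most $k$.
Hence every binary refinement of the tree is a rank decomposition of width at most $k$.
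\end{theorem}

Our plan is that of Boja\'nczyk and Pilipczuk~\cite{BP22}: start from an approximate decomposition, prove that some good decomposition alternates with it only boundedly often, and guess the good one.
We take from their paper the notion of a factor, the idea of preserving factors from one cut to the next, and the coloring of subtrees in Lemma~\ref{lem:guess}.
The rearrangement in Lemma~\ref{lem:local} is a form of the typical-sequence argument of Bodlaender and Kloks~\cite{BK}.
Korhonen and Soko{\l}owski proved a dealternation lemma for rankwidth~\cite{KS}, related to the algorithm of Jeong, Kim, and Oum~\cite{JKO}.
On the algorithmic side, classical cliquewidth has a fixed-parameter $2$-approximation~\cite{Apx}, and deciding whether it is at most $92$ is NP-complete~\cite{Bal}.
An algorithm may treat isomorphic parts of a graph one after another.
A transduction cannot do so, as observed for edgeless graphs in~\cite{BGP}, and our main task is to find the exact price of this restriction.

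\subsection{Sketch of the proof}

\paragraph{The lower bound.}
Take many copies of a connected graph, all attached to a common set $W$.
An optimal expression starts with $W$ and adds the copies in turn.
A transduction must build some copy separately from $W$, and so it must remember the neighborhoods in $W$.

\paragraph{Forming stars.}
For the upper bound, we first turn the expression from~\cite{S} into a definable tree $\cS$ in which almost all children of each node are connected in a suitable flip of the graph.
We then modify an optimal expression $\cT$ so that almost all these children are built separately and combined by a few joins, which we call stars.
The number of colors may grow exponentially here, and stars may be nested to any depth.
To prevent the losses from accumulating, we regard colors as vectors over $\F$ and bound their dimension by $k$.
The vectors stay in an affine hyperplane, which explains the bound $2^{k-1}$.

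\paragraph{Dealternation.}
Without a further increase in width, we rearrange $\cT$ so that every node of $\cS$ is cut out of $\cT$ at boundedly many places.
A transduction can then guess $\cT$ along $\cS$.

\section{Preliminaries: expressions, layouts, and transductions}

Graphs are finite, nonempty, and simple.
For a graph with vertex set $V$, we write $E(u,v)\in\F$ for its adjacency function.
For $u,v\in Y\subseteq V$, we write $u\sim_Yv$ if $u$ and $v$ have the same neighbors outside $Y$.
The \emph{cut-rank} $\rho(Y)$ is the rank over $\F$ of the adjacency matrix between $Y$ and $V\setminus Y$.
We say that $Y$ \emph{splits} a set $F$ if $F$ meets both $Y$ and $V\setminus Y$.

An \emph{expression of width $k$} builds a graph colored by $[k]$ using three operations.
A Constant creates one colored vertex, and a Recolor applies a map $[k]\to[k]$.
A Join, specified by a symmetric function $\sigma:[k]^2\to\F$, takes the disjoint union of its inputs and makes vertices of colors $i,j$ from different inputs adjacent when $\sigma(i,j)=1$.

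A \emph{layout} is a laminar family of nonempty subsets of $V$ that contains $V$ and all singletons.
We view it as a rooted tree and call its members \emph{nodes}.
The children of a non-singleton node partition it into at least two parts.
A node is \emph{binary} if it has two children, and a layout is binary if all its internal nodes are.
A coloring $c$ of a set $Y$ is \emph{valid} for a partition of $Y$ if
\begin{enumerate}[label=(C\arabic*)]
\item $c(u)=c(v)$ implies $u\sim_Yv$, and
\item for some symmetric function $\sigma$, we have $E(u,v)=\sigma(c(u),c(v))$ whenever $u$ and $v$ lie in different parts.
\end{enumerate}
The \emph{cost} of the partition is the least number of colors in a valid coloring.
A layout has \emph{width} at most $k$ if the partition of each internal node into its children has cost at most $k$.
If $U$ is a union of parts, then vertices of $U$ with the same color are $\sim_U$-equivalent.
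We can therefore insert a union of siblings as a new node without increasing the width.
In particular, every layout has a binary refinement of no larger width.

\begin{lemma}\label{lem:layout}
An expression of width $k$ gives a layout of width at most $k$.
Conversely, a layout of width at most $k$ becomes an expression of width $k$ when we replace its leaves by suitable Constants and each internal node by a suitable Join followed by a Recolor.
\end{lemma}
\begin{proof}
For the first assertion, take the vertex sets of the subexpressions and the colorings at the Joins.
For the second, we show by induction that the graph induced by a node $Y$ can be built with any coloring by $[k]$ that is constant on the $\sim_Y$-classes.
Take a valid coloring at $Y$.
In each child $Y'$, give every $\sim_{Y'}$-class the color of one of its members.
The coloring remains valid, and we can build the children with these colors by induction.
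Join them using (C2) and recolor using (C1).
\end{proof}

We use MSO transductions as in~\cite{BP22,S}.
They are closed under composition.
In normal form, a transduction chooses finitely many unary parameters, tests a sentence, and defines its output by formulas on a fixed number of copies of the input~\cite{BP22}.
The following three results are used without proof.
\begin{enumerate}[label=(T\arabic*)]
\item For every $k$, some decomposer accepts all graphs of cliquewidth at most $k$~\cite[Theorem~1.1]{S}.
\item An MSO transduction constructs the tree of a layout, with the original elements as leaves, from a set predicate for its nodes~\cite[Theorem~2]{CK}.
We may substitute an MSO formula for this predicate.
\item A transduction can discard every proposed expression that does not define the input graph on its leaves~\cite[Lemma~5.3]{BGP}.
\end{enumerate}

\section{A lower bound from symmetry}

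\begin{proposition}\label{prop:lower}
For every $k\geq2$, there are graphs $G_1,G_2,\ldots$ of cliquewidth at most $k$ and classical cliquewidth at most $k+1$ such that every decomposer accepting all of them has width at least $2^{k-1}$.
This remains true with modulo counting.
\end{proposition}
\begin{proof}
Let $W$ be an independent set of $k-2$ vertices, and put $h=2^{k+2}$.
The graph $H$ has vertices $a_{i,S}$ and $b_{i,S}$ for $i\in[h]$ and $S\subseteq W$.
Its edges are the pairs $a_{i,S}b_{j,S'}$ with $i\leq j$, so it is connected.
The $2^{k-1}$ vertices with first index $i$ form \emph{level} $i$.
The graph $G_n$ consists of $W$ and $n$ disjoint copies of $H$, with each copy of $a_{i,S}$ and $b_{i,S}$ joined to the vertices in $S$.

To build $G_n$, give the vertices of $W$ their own colors and use two further colors, active and finished.
Add the copies in turn and each copy level by level, one vertex at a time, with the $a$-vertices of a level first.
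An $a$-vertex enters as active and is joined to its neighbors in $W$.
A $b$-vertex enters as finished and is joined to its neighbors in $W$ and to all active vertices.
At the end of a copy, recolor active to finished.
This uses $k$ colors.
With the classical operations, one more color suffices to hold the entering vertex.

Fix a decomposer in normal form and an output on $G_n$.
If $n$ is large, three copies $H^1,H^2,H^3$ carry the same unary parameters.
Every permutation of these copies then induces an automorphism of the output expression.
Let $Y_j$ be the lowest node of the expression containing $H^j$.
We claim that $Y_1$ contains no vertex of $W$.

Otherwise, the automorphisms fix a leaf below $Y_1$ and hence fix $Y_1$, so $Y_1=Y_2=Y_3$.
This node is a Join.
As $H$ is connected, it has an edge $uv$ such that the copies $u^1,v^1$ lie in different inputs of the Join.
The automorphisms preserve the colors at this node.
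For $i\neq j$, the Join would therefore connect $u^i$ and $v^j$ if they lay in different inputs.
They are nonadjacent, so they lie in the same input.
Applying this along $u^1,v^2,u^3,v^1$ gives a contradiction.

Take the lowest node containing more than two thirds of $H^1$.
It is a Join inside $Y_1$, and some union $U$ of its inputs contains between one third and two thirds of $H^1$.
Vertices of $U$ with the same color at this Join are $\sim_U$-equivalent.
Suppose that there are fewer than $2^{k-1}$ colors.

A level of $H^1$ split by $U$ has an $a$-vertex inside $U$ and a $b$-vertex outside, or the reverse.
For two levels of the first kind, the outside $b$-vertex of the smaller level distinguishes the inside $a$-vertices.
For two levels of the second kind, the outside $a$-vertex of the larger level distinguishes the inside $b$-vertices.
So $U$ splits fewer than $2^k<h/3$ levels.
Consequently, some level $i$ lies inside $U$ and some level $j$ lies outside.
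A vertex of level $j$ distinguishes the $a$-vertices of level $i$ from its $b$-vertices: take a $b$-vertex if $j>i$ and an $a$-vertex if $j<i$.
Since $U\cap W=\varnothing$, different indices $S$ are distinguished as well.
The $2^{k-1}$ vertices of level $i$ thus have distinct colors, a contradiction.
\end{proof}

\section{A definable layout with connected children}

Given a coloring $\chi$ and a symmetric function $\sigma$ on its colors, we abbreviate $\sigma(\chi(u),\chi(v))$ to $\sigma(u,v)$.
The corresponding \emph{flip} is the graph in which distinct vertices $u,v$ are adjacent when $E(u,v)\neq\sigma(u,v)$.
For an internal node $X$ of a layout, the \emph{directions} at $X$ are its children and the set $V\setminus X$.

\begin{lemma}\label{lem:connected}
For every $k$, there are an integer $\ell$ and an MSO transduction that gives, for every graph of cliquewidth at most $k$, a layout $\cS$ of width at most $\ell$ with the following property.
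For each internal node $X$, some flip with at most $q=\ell+2^\ell$ colors has no edge between different directions at $X$, and all but at most $2^{\ell+1}$ children of $X$ are connected components of this flip.
\end{lemma}
\begin{proof}
Use (T1) to obtain an expression of width $\ell$, and let $\cS_0$ be its layout.
For an internal node $Y$, let $c_Y$ be the coloring at its Join and let $G_Y$ be the flip of $G[Y]$ given by this Join.
Then $G_Y$ has no edge between different children of $Y$.
Call a child $X$ of $Y$ \emph{abundant} if at least three children of $Y$ have the color set $c_Y(X)$.

We claim that if $X$ is abundant and $Y'$ is a proper ancestor of $Y$, then every component of $G_Y[X]$ lies in a component of $G_{Y'}$.
On $Y$, the coloring $c_{Y'}$ is a function of $c_Y$.
Hence $G_{Y'}[Y]$ is a flip of $G_Y$ by some function $\tau$ of the colors $c_Y$.
Let $uv$ be an edge of $G_Y[X]$.
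If $\tau(u,v)=0$, it is an edge of $G_{Y'}$.
Otherwise, choose $v'$ with the color of $v$ in a second child of $Y$, and $u'$ with the color of $u$ in a third child.
Then $u,v',u',v$ is a path in $G_{Y'}$, which proves the claim.

Define a partition $\cP_X$ of each node $X$ of $\cS_0$, starting with $\cP_V=\{V\}$.
For a child $X$ of $Y$, take the components of $G_Y[X]$ if $X$ is abundant, and otherwise restrict $\cP_Y$ to $X$.
Thus $\cP_X$ is trivial if no abundant node contains $X$.
Otherwise it is cut out by the components of $G_{Y'}$, where $Y'$ is the parent of the lowest such node.
By the claim, each part of $\cP_X$ lies in a part of $\cP_Y$.
The union $\cS$ of all these partitions is therefore a layout.
It is MSO-definable in the expression, so (T2) constructs it.

Let $K$ be an internal node of $\cS$, and take the lowest $Y$ with $K\in\cP_Y$.
The children of $K$ are the parts of the partitions $\cP_X$ that lie in $K$, for the children $X$ of $Y$.
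There is no edge of $G_Y$ between different children of $K$.
At most $2\cdot2^\ell$ of them come from children of $Y$ that are not abundant, and the others are connected in $G_Y$.
Two vertices of $K$ with the same color $c_Y$ have the same neighbors outside $Y$.
They also have the same neighbors in $Y\setminus K$, since this set is empty or has no edge to $K$ in the graph $G_{Y'}$ defining $\cP_Y$.
So $c_Y$ is valid at $K$.
Finally, color each vertex outside $K$ by the set of colors of its neighbors in $K$, and extend the flip so that it removes all edges leaving $K$.
\end{proof}

\section{Collecting the connected children into stars}\label{sec:stars}

A node of a layout $\cT$ is a \emph{star} for $\cS$ if its children are all children of one node of $\cS$.
We say that $\cT$ is \emph{$r$-adapted} to $\cS$ if we can designate a set of stars such that all other internal nodes of $\cT$ are binary and the following holds.
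For every node $X$ of $\cS$, all but at most $r$ children of $X$ are children of designated stars, and at most $r$ stars occur in this way.
From now on, a star always means a designated star.

\begin{proposition}\label{prop:stars}
Let $G$ have cliquewidth at most $k$, and let $\cS$ be as in Lemma~\ref{lem:connected}.
Then $G$ has a layout of width at most $2^{k-1}$ that is $r$-adapted to $\cS$, where $r$ depends only on $k$ and $\ell$.
\end{proposition}

\subsection{Affine rank}

We identify each vertex with its unit vector in $\F^V$, extend $E$ bilinearly, and write $|x|\in\F$ for the sum of the coordinates of $x$.
A \emph{representation} of $Y\subseteq V$ is a linear map $\varphi$ on $\F^Y$ such that $\varphi(x)$ determines $|x|$ and all the values $E(x,z)$ with $z\notin Y$.
The \emph{affine rank} $\rho^+(Y)$ is the least rank of a representation of $Y$.
Clearly $\rho(Y)\leq\rho^+(Y)$.
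A representation \emph{fits} a partition of $Y$ if there is a symmetric bilinear form $B$ on its image with $E(u,v)=B(\varphi(u),\varphi(v))$ for all vertices $u,v$ in different parts.

A layout is \emph{$k$-affine} if each internal node satisfies one of two conditions.
\begin{enumerate}[label=(\Alph*)]
\item It has a representation of rank at most $k$ that fits the partition into its children.
\item It has two children, and both have affine rank at most $k-1$.
\end{enumerate}

\begin{lemma}\label{lem:affine}
A graph of cliquewidth at most $k$ has a binary $k$-affine layout.
Every $k$-affine layout has width at most $2^{k-1}$, and all its nodes have affine rank at most $k$.
\end{lemma}
\begin{proof}
For the first assertion, take a binary layout of width at most $k$ and replace the colors at each node by the unit vectors of $\F^k$.
This gives (A) at every node.

A representation of rank $d$ takes at most $2^{d-1}$ values on vertices, since $|v|=1$ places these values in an affine hyperplane.
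In case (A), these values form a valid coloring.
In case (B), color the two children by their own representations, using disjoint palettes of size at most $2^{k-2}$.
This coloring is valid too.
For the last assertion, a representation as in (A) restricts to a representation of each child, and the root has affine rank one.
\end{proof}

\subsection{Moving components of a flip}

Fix a flip $G'$ of $G$, given by $\chi:V\to[q]$ and $\sigma$, and extend $\sigma$ bilinearly to $\F^V$.
Let $\cF$ be a family of components of $G'$ that all have the same set of colors.
We call them \emph{members}.
We will repeatedly use that $E(u,v)=\sigma(u,v)$ whenever $u$ lies in a member and $v$ lies outside that member.

\begin{lemma}\label{lem:move}
Let $F'$ be a member, let $D$ be a union of other members, and let $\varphi$ be a representation of a set $Y$ disjoint from $F'$.
\begin{enumerate}[label=(\roman*)]
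\item The restriction of $\varphi$ is a representation of $Y\setminus D$.
\item For every member $F\neq F'$, the set $Y\cap F$ has a representation of rank at most $\rk\varphi$.
\item If $Y$ contains a member $F''$, then $Y\cup D$ has a representation of rank at most $\rk\varphi$.
\item If $Y$ splits a member $F$, then $\rho^+(Y\setminus F)<\rho^+(Y)$.
\item If $D\subseteq Y$ and every color of $Y$ occurs outside $Y$, then $\varphi$ fits the partition of $Y$ into $Y\setminus D$ and the members in $D$.
\end{enumerate}
If $\varphi$ fits a partition of $Y$, then the representations in \textup{(i)} and \textup{(ii)} fit its restrictions.
If moreover $F''$ lies in one part, the representation in \textup{(iii)} fits the partition obtained by moving all of $D$ into that part.
\end{lemma}
\begin{proof}
For a vertex $v$ of a member, choose $v'\in F'$ of the same color, and extend $v\mapsto v'$ linearly.

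(i) For $u\in Y\setminus D$ and $z\in D$, we have $E(u,z)=E(u,z')$, and $z'\notin Y$.

(ii) On $\F^{Y\cap F}$, put $\psi(x)=(\varphi(x),g_x)$, where $g_x$ is the functional $E(x,\cdot)$ on $\F^{Y\setminus F}$.
This is a representation, and any form for $\varphi$ can be used on its first coordinate.
Let $U=\varphi(\F^{Y\cap F})$.
Suppose that $\varphi(x)=0$ and that $w\in\F^{Y\setminus F}$ has $\varphi(w)\in U$, say $\varphi(w)=\varphi(y)$ with $y\in\F^{Y\cap F}$.
Since $x'$ and $y'$ are supported outside $Y$,
\[
 g_x(w)=\sigma(x,w)=E(x',w)=E(x',y)=\sigma(x,y)=E(x,y')=0.
\]
So the functionals $g_x$ with $\varphi(x)=0$ all vanish on one subspace of codimension at most $\rk\varphi-\dim U$.
It follows that $\rk\psi\leq\dim U+(\rk\varphi-\dim U)$.

(iii) Let $\theta$ fix the vertices of $Y\setminus D$ and send each vertex of $D$ to a vertex of $F''$ of the same color.
A vertex of $D$ and its image have the same neighbors outside $D\cup F''$.
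Hence $\varphi\circ\theta$ has the required properties.

(iv) Take $\varphi$ of minimum rank.
As $F$ is connected, $G'$ has an edge $uz$ with $u\in F\cap Y$ and $z\in F\setminus Y$.
The functional $E(\cdot,z+z')$ factors through $\varphi$, vanishes on $Y\setminus F$, and is nonzero at $u$.
So restricting $\varphi$ to $Y\setminus F$ lowers its rank, and we apply (i) with $D=F$.

(v) Let $x\in\F^D$ and $y\in\F^Y$.
Obtain $y^*$ from $y$ by replacing each vertex by a vertex of the same color outside $Y$.
Then $\sigma(x,y)=E(x',y)=E(x,y^*)$, so this value depends only on $\varphi(x)$ and $\varphi(y)$.
We obtain a bilinear map on $U_1\times U$, where $U_1=\varphi(\F^D)$ and $U=\varphi(\F^Y)$, which is symmetric on $U_1\times U_1$.
Extend it to a symmetric form on $U$ by declaring it zero on $U_2\times U_2$ for a complement $U_2$ of $U_1$.
Of any two vertices in different parts, one lies in a member in $D$, so the form gives their adjacency.
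\end{proof}

\subsection{Constructing the stars}

Call a set \emph{$\cF$-pure} if it lies in one member or meets no member.
Put $p=k+q$.
A set $Y$ with $\rho(Y)\leq k$ splits at most $p$ members.
Indeed, its cut-rank in $G'$ is at most $k+q$, and one crossing edge from each split member gives an identity submatrix of its cut matrix in $G'$.

\begin{lemma}\label{lem:star}
Let $A$ be a node of a $k$-affine layout, and suppose that every node contained in $A$ is $\cF$-pure or binary.
Assume that $A$ is disjoint from a member $F'$ and contains more than $pq$ members, with union $D$.
By changing only nodes strictly inside $A$, we can obtain a $k$-affine layout in which $D$ is a node with these members as its children.
Every $\cF$-pure node survives with its children, and every new node other than $D$ is binary.
\end{lemma}
\begin{proof}
For a member $F\subseteq A$, let $Z(F)$ be the lowest node containing it.
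A node equals $Z(F)$ for at most $p$ members: if there are two such members, the node is binary and its first child splits all of them.
So there are more than $q$ distinct nodes $Z(F)$.
We choose a node $Z\subseteq A$ and a member $F''\subseteq Z$ in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item If these nodes are pairwise disjoint, one of them contains no entire nonempty color class of $\chi$.
Let $Z=Z(F'')$ be such a node.
\item Otherwise $Z(F'')\subsetneq Z(F)$ for two members in $A$.
Let $Z$ be the child of the binary node $Z(F)$ that contains $F''$.
Then $Z$ splits $F$.
\end{enumerate}
We take the members out of the tree and attach their union just above $Z$.
Formally, we replace the nodes $Y\subseteq A$ by the nonempty sets among
\[
 Y\cup D\quad(Y\supseteq Z),\qquad
 Y\setminus D\quad(Y\not\supseteq Z\text{ or }Y=Z),\qquad
 D,\qquad Y\cap F\quad(F\in\cF,\ F\subseteq D).
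\]
This gives a layout.
A pure node inside $A$ either lies in a member in $D$, or avoids $D$ and hence does not contain $Z$.
In both cases it survives with its subtree.
All other old nodes inside $A$ are binary, so $D$ is the only new node that can have more than two children.

Apart from $D$ and $Z\cup D$, every internal node inside $A$ arises together with its children from an old node by one of the operations (i)--(iii) of Lemma~\ref{lem:move}.
That lemma preserves (A).
It also preserves (B), since none of the operations increases the affine rank of a child.

For $D$, parts (iii) and (ii) give $\rho^+(D)\leq\rho^+(F'')\leq\rho^+(Z)\leq k$.
Part (v) with $Y=D$ then gives (A).
It remains to consider the node $Z\cup D$ with children $D$ and $Z\setminus D$, when the latter is nonempty.

In case (a), every color of $Z\cup D$ occurs outside $Z\cup D$, since the colors of $D$ occur in $F'$.
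We have $\rho^+(Z\cup D)\leq k$ by (iii), so (v) gives (A).
In case (b), part (iv) gives $\rho^+(Z\setminus F)\leq k-1$.
Applying (i) and (ii) to $Z\setminus F$, we obtain
\[
 \rho^+(Z\setminus D)\leq k-1,\qquad
 \rho^+(D)\leq\rho^+(F'')\leq k-1.
\]
Thus (B) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stars}]
Start with a binary $k$-affine layout $\cT$.
Process the internal nodes $X$ of $\cS$ in order of nondecreasing size.
Take the flip for $X$ from Lemma~\ref{lem:connected} and group the children of $X$ that are components of the flip by their color sets.
We treat each group $\cF$ of size at least two in turn.

Every earlier star is $\cF$-pure, since it lies in one direction at $X$ or is a union of children of $X$ from another group.
A minimal node of $\cT$ meeting all members is therefore binary.
Each of its children $A_1,A_2$ is disjoint from some member.
A member contained in neither child is split by one of them, so there are at most $2p$ such members.
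Apply Lemma~\ref{lem:star} to each $A_i$ that contains more than $pq$ members, and designate the resulting node $D$ as a star.
The two applications take place in disjoint subtrees and preserve all earlier stars.

For each group we create at most two stars and leave at most $2p+2pq$ members outside them.
There are at most $2^q$ groups and at most $2^{\ell+1}$ other children.
The final layout is thus $r$-adapted for a suitable $r$, and Lemma~\ref{lem:affine} bounds its width.
\end{proof}

\section{Dealternation without increasing the width}\label{sec:dealt}

A layout $\cT$ is \emph{$N$-close} to $\cS$ if, for every internal node $X$ of $\cS$, some set of at most $N$ nodes of $\cT$ meets every path of $\cT$ between leaves in different directions at $X$.

\begin{proposition}\label{prop:dealt}
Let $\cS$ have width at most $\ell$, and let $\cT$ be a layout of width at most $K$ that is $r$-adapted to $\cS$.
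Then some layout of width at most $K$ is $N$-close to $\cS$, where $N$ depends only on $\ell,K,r$.
\end{proposition}

We first treat one node $X$ of $\cS$ and write $\bar X=V\setminus X$.
There are at most $\ell$ classes of $\sim_X$ and at most $2^\ell$ classes of $\sim_{\bar X}$.
We call these at most $q=\ell+2^\ell$ classes \emph{types}.
The adjacency between a vertex of $X$ and a vertex of $\bar X$ depends only on their types.
A set is \emph{pure} if it lies in $X$ or in $\bar X$, and \emph{mixed} otherwise.

\subsection{Advancing on one side of a cut}

For $Z\subseteq V$, let $O(Z)$ be the set of types that occur outside $Z$.
A vertex $v\in Z$ is \emph{generic} in $Z$ if its adjacency to a vertex outside $Z$ depends only on the type of that vertex.
Its \emph{trace} is then the set of types in $O(Z)$ to which it is adjacent.
The other vertices of $Z$ are \emph{special}.
A $\sim_Z$-class meeting both $X$ and $\bar X$ consists of generic vertices.
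Let $\alpha(Z)$ and $\beta(Z)$ count the classes of special vertices in $X$ and in $\bar X$, respectively.
Given $O(Z)$, the number $\alpha(Z)$ depends only on $Z\cap X$, and $\beta(Z)$ only on $Z\cap\bar X$.

The \emph{signature} of $Z$ consists of $O(Z)$ and the set of pairs (type, trace) of its generic vertices.
The number $s$ of signatures is bounded in terms of $q$.
As $Z$ grows, $O(Z)$ can only shrink, and while $O(Z)$ is constant, generic vertices stay generic with the same trace.
Hence the sets with a given signature form an interval in any chain.

\begin{lemma}\label{lem:exchange}
Let $Z_a\subsetneq\cdots\subsetneq Z_b$ have the same signature.
Put $P_i=Z_i\setminus Z_{i-1}$ and $Z_{i,j}=(Z_i\cap X)\cup(Z_j\cap\bar X)$.
If $a<i\leq b$, $a\leq j\leq b$, and $P_i\cap X\neq\varnothing$, then
\begin{equation}\label{eq:exchange}
 \cost(Z_{i-1,j},P_i\cap X)\leq\cost(Z_{i-1},P_i)-\beta(Z_i)+\beta(Z_j).
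\end{equation}
The symmetric statement holds for $\bar X$ and $\alpha$.
\end{lemma}
\begin{proof}
For each $z\notin Z_a$, choose $z^\circ\notin Z_b$ of the same type.
Let $c$ be an optimal valid coloring for $(Z_{i-1},P_i)$.
For $v\in Z_i\cap X$, put $v^*=v$.
For $v\in Z_j\cap\bar X$ generic in $Z_j$, choose a generic vertex $v^*$ of $Z_a$ with the same type and trace.
In both cases give $v$ the \emph{old} color $c(v^*)$.
Give each of the $\beta(Z_j)$ remaining classes of $Z_j\cap\bar X$ a \emph{new} color.
By (C1), the special vertices of $Z_i$ in $\bar X$ use at least $\beta(Z_i)$ colors of $c$, and none of these is the color of a vertex $v^*$.
So the number of colors is as claimed.

To check (C1), let $z\notin Z_{i,j}$.
If $v$ has an old color, then $E(v,z)=E(v^*,z)$ for $z\in X$, and $E(v,z)=E(v^*,z^\circ)$ for $z\in\bar X$.
In either case the second argument lies outside $Z_i$, so the value depends only on $c(v^*)$.
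If $v$ has a new color, then either $z\notin Z_j$, or $z\in X$ and $E(v,z)=E(v,z^\circ)$.
So the value depends only on the $\sim_{Z_j}$-class of $v$.

To check (C2), let $v\in Z_{i-1,j}$ and $w\in P_i\cap X$.
If $v$ has an old color, then $v^*\in Z_{i-1}$ and $E(v,w)=E(v^*,w)$, so we can keep the function $\sigma$ on old colors.
Suppose that $v$ has a new color.
For fixed $w$, the value $E(v,w)=E(v,w^\circ)$ depends only on that color.
For fixed $v$, it depends only on $c(w)$.
This follows from (C2) for $c$ if $v\in Z_a$, and otherwise from $E(v,w)=E(v^\circ,w)$ and (C1).
As no new color occurs in $P_i\cap X$, we can extend $\sigma$ symmetrically.
\end{proof}

\subsection{Bounding the alternation at one cut}

A \emph{factor} of a layout is a node or a difference $Y\setminus Y'$ of nodes $Y'\subsetneq Y$.

\begin{lemma}\label{lem:local}
Let $\cT$ have width at most $K$, and let $C\supsetneq X$ be a node such that all mixed nodes contained in $C$ are binary.
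By changing only nodes strictly inside $C$, we can obtain a layout of width at most $K$ in which $X$ is a union of at most $f$ factors, where $f$ depends only on $K$ and $q$.
Every pure node survives with its children, every pure factor remains a factor, and all new nodes are binary.
\end{lemma}
\begin{proof}
Consider the mixed nodes contained in $C$.
Such a node is a \emph{fork} if both children are mixed and a \emph{tip} if both are pure.
The others form \emph{runs}, which are maximal vertical paths of nodes with one pure child, all these children lying on the same side of the cut.

Let $Z_0\subsetneq\cdots\subsetneq Z_n=C$ be the path from a tip to $C$, and put $P_i=Z_i\setminus Z_{i-1}$.
Call $i$ a \emph{break} if $1\leq i<n$ and $P_i\cup P_{i+1}$ is mixed.
The breaks separate the consecutive forks and runs on the path.
Put $d=s\cdot5^{K+1}$.
If every such path has fewer than $d$ breaks, there are at most $2^d$ tips and $d2^d$ runs.
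The set $X$ is the union of one child of each tip and one factor for each run on its side, so $f=(d+1)2^d$ suffices.

Suppose that some path has at least $d$ breaks.
We will decrease the pair (number of forks, number of runs) lexicographically, while preserving everything required in the lemma.
Repeating this step completes the proof.

There are $5^{K+1}$ consecutive breaks with the same signature, and $\alpha$ takes at most $K+1$ values on them.
A sequence of length at least $5^m$ with at most $m$ values has five equal entries with no smaller entry between them.
Indeed, either the least value occurs five times, or deleting it leaves an interval of length at least $5^{m-1}$ and we use induction.
So there are breaks $a<b$ with the same signature and at least three breaks strictly between them, such that $\alpha(Z_a)=\alpha(Z_b)\leq\alpha(Z_i)$ for every break $i\in[a,b]$.
Choose a break $t\in[a,b]$ minimizing $\beta(Z_t)$.

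We rebuild the path from $Z_a$ to $Z_b$ by adding the following sets in order, omitting empty ones:
\[
 P_i\cap\bar X\quad(a<i\leq t),\qquad
 P_i\cap X\quad(a<i\leq b),\qquad
 P_i\cap\bar X\quad(t<i\leq b).
\]
Below each added set, we place its nonempty intersections with the old nodes inside $P_i$.

\emph{The width.}
Every type in $P_i$ occurs outside $Z_b$.
For a node $Y\subseteq P_i$, a valid coloring therefore remains valid on $Y\cap X$ and on $Y\cap\bar X$.
Now consider the step that adds $P_i\cap X$, and let $i'\geq i$ be the first break.
Then $Z_{i'}\cap\bar X=Z_i\cap\bar X$, so $\beta(Z_i)=\beta(Z_{i'})\geq\beta(Z_t)$.
By~\eqref{eq:exchange} with $j=t$, this step has cost at most $K$.
The steps adding $P_i\cap\bar X$ are symmetric, with the part in $X$ waiting at $a$ or at $b$.

\emph{The progress.}
The old stretch contained a fork or at least four runs.
The new stretch has no fork and at most three runs, and the trees attached to it are pure.
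Elsewhere, no fork or run is created.

\emph{The factors.}
Only mixed nodes are removed, namely the $Z_i$ with $a<i<b$ and nodes inside $P_{a+1},\ldots,P_b$.
Pure nodes keep their subtrees, and new nodes are binary.
Let $F=Y\setminus Y'$ be a pure factor for which $Y$ or $Y'$ is removed.
If $Y\subseteq P_i$ with $a<i\leq b$, then intersecting $Y$ and $Y'$ with the side containing $F$ shows that $F$ is still a factor.
Otherwise $Y\supseteq Z_{a+1}$.
As $Z_0$ is mixed, $Y'$ meets $Z_0$, so $Y'\subseteq Z_0$ or $Y'$ lies on the path.
The pure set $F$ cannot contain $P_j\cup P_{j+1}$ for a break $j$.
Applying this to $a$ and $b$ gives $Y'=Z_{i'}$ and $Y=Z_i$ with $a\leq i'<i\leq b$.
Applying it to $t$ shows that $P_{i'+1},\ldots,P_i$ are still added consecutively.
Hence $F$ remains a factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dealt}]
Process the nodes $X\neq V$ of $\cS$ that are not children of stars, in order of nondecreasing size.
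Let $C$ be the smallest child of a star that contains $X$, or $V$ if there is none.
A star $D\subseteq C$ is a union of siblings in $\cS$, and none of these siblings contains $X$, by the choice of $C$.
By laminarity, $D$ is pure.
We can therefore apply Lemma~\ref{lem:local}, and all stars survive with their children.
Every node of $\cS$ processed earlier is contained in $X$ or disjoint from it, so its factors survive too.

At the end, fix an internal node of $\cS$.
Take its at most $r$ stars, and for each of its at most $r$ remaining children take the at most $2f$ nodes defining the factors of that child.
A path from a leaf in one child to a leaf outside that child passes through one of these nodes.
So $N=r+2rf$ suffices.
\end{proof}

\section{Guessing the layout and the final expression}

\begin{lemma}\label{lem:guess}
For every $N\geq1$, there is an MSO transduction that takes the tree of a layout $\cS$ and outputs trees of layouts on the same leaves, including every layout that is $N$-close to $\cS$.
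\end{lemma}
\begin{proof}
Let $\cT$ be $N$-close to $\cS$.
We map the nodes of $\cT$ to nodes of $\cS$.
For a leaf $Y$, put $\pi(Y)=Y$.
For an internal node $Y$, let $\pi(Y)$ be a node of $\cS$ of minimum size that contains all but at most one of the children of $Y$.
Let $R_Y$ be the subtree of $\cS$ spanned by $\pi(Y)$ and the images of the children of $Y$.
We claim that each node $X$ of $\cS$ lies in at most $6N$ of these subtrees.

If $X$ is a leaf, then $\pi(Y)=X$ only when $Y$ is this leaf or its parent in $\cT$, so $X$ lies in at most three subtrees.
Let $X$ be internal.
Take the set of nodes given by closeness, add the root of $\cT$, and close under least common ancestors.
The resulting set $Q$ has at most $2N$ nodes.
Let $Y$ be neither in $Q$ nor the parent of a node in $Q$.
The leaves of $\cT$ in its component of $\cT-Q$ all lie in one direction $B$ at $X$.
We show that $\pi(Y)$ lies in the corresponding component of $\cS-X$.

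This is clear for a leaf $Y$.
Otherwise, at most one child of $Y$ has a descendant in $Q$, and all other children lie in $B$.
The exceptional child is not in $Q$, so it has a child with no descendant in $Q$.
Thus every child of $Y$ meets $B$, and so does $\pi(Y)$.
If $B=V\setminus X$, this gives $\pi(Y)\not\subseteq X$.
If $B$ is a child of $X$, then $|\pi(Y)|\leq|B|$ by minimality, and laminarity gives $\pi(Y)\subseteq B$.

Consequently, $X\in R_Y$ only if $Y$ belongs to $Q$ or is the parent or grandparent of a node in $Q$.
This proves the claim.

Color the subtrees $R_Y$ greedily, in order of the depth of their top nodes.
By the claim, $6N$ colors suffice to give intersecting subtrees different colors.
Represent $Y$ by the copy of $\pi(Y)$ indexed by the color of $R_Y$.
The transduction guesses which copies are used and the color of the parent of each.
For every color, it also guesses the edges of $\cS$ that lie in subtrees of that color, by marking their lower ends.
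If the parent of $Y$ has color $i$, it is the unique used copy with index $i$ whose origin is connected to $\pi(Y)$ by edges of color $i$.
This is an MSO condition.
Finally, we check that the result is the tree of a layout with exactly one leaf for each original leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is trivial for $k=1$ and otherwise follows from Proposition~\ref{prop:lower}.
For the upper bound, construct $\cS$ by Lemma~\ref{lem:connected}.
By Propositions~\ref{prop:stars} and~\ref{prop:dealt}, some layout of width at most $2^{k-1}$ is $N$-close to $\cS$, where $N$ depends only on $k$.
Guess it by Lemma~\ref{lem:guess}.
Replace each internal node by a Join followed by a Recolor, and guess all operations over $2^{k-1}$ colors.
Use (T3) to keep only correct expressions.
By Lemma~\ref{lem:layout}, at least one choice succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
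Construct a layout of bounded width by (T1).
Order siblings by their least vertices and insert the unions of initial segments of siblings as new nodes.
By (T2), we obtain a binary layout $\cS$ of bounded width.
Any binary layout of width at most $k$ is $2$-adapted to $\cS$, with no stars.
Apply Proposition~\ref{prop:dealt} with $K=k$ and finish as in the preceding proof, using $k$ colors.
\end{proof}

\section{Rank decompositions of optimum width}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Call a layout \emph{$k$-ranked} if every union of siblings has cut-rank at most $k$.
Rooting a rank decomposition of width at most $k$ gives a binary $k$-ranked layout.
Since bounded rankwidth implies bounded cliquewidth~\cite{OS}, we can construct $\cS$ by Lemma~\ref{lem:connected}.
We check that the constructions of Sections~\ref{sec:stars} and~\ref{sec:dealt} keep a layout $k$-ranked.

\emph{Forming stars.}
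If we drop $|x|$ from the definition of a representation, the least rank of a representation of $Y$ is $\rho(Y)$.
Parts (i)--(iii) of Lemma~\ref{lem:move} hold with the same proofs.
In Lemma~\ref{lem:star}, we simply take $Z=A$.
The nodes $Y\setminus D$ and $Y\cap F$ have cut-rank at most $k$ by (i) and (ii).
A union of members in $D$ has cut-rank at most that of one of its members by (iii), and this is at most $\rho(A)\leq k$ by (ii).
The proof of Proposition~\ref{prop:stars} now gives an $r$-adapted $k$-ranked layout.

\emph{Dealternation.}
Fix $X$ and its types as in Section~\ref{sec:dealt}.
In the cut matrix of a set $Z$, let $L(Z)$ be spanned by the rows in $X$ and $M(Z)$ by the rows in $\bar X$.
Let $L^0(Z)$ and $M^0(Z)$ be their subspaces of vectors that are constant on each type, viewed as subspaces of $\F^{O(Z)}$.
Redefine the signature as $(O(Z),L^0(Z),M^0(Z))$, and put $\alpha(Z)=\dim L(Z)$ and $\beta(Z)=\dim M(Z)$.
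While $O(Z)$ is constant, $L^0(Z)$ and $M^0(Z)$ can only grow with $Z$, so signatures again form intervals in a chain.

Vectors of $L(Z)$ are constant on each type in $\bar X$.
Given $O(Z)$, both $\alpha(Z)$ and $L^0(Z)$ therefore depend only on $Z\cap X$, and the symmetric statement holds for $\beta(Z)$ and $M^0(Z)$.
Moreover, every vector of $L(Z)\cap M(Z)$ is constant on all types.
In the setting of Lemma~\ref{lem:exchange}, this gives
\[
 \rho(Z_{i,j})=\alpha(Z_i)+\beta(Z_j)-\dim(L^0\cap M^0)
 =\rho(Z_i)-\beta(Z_i)+\beta(Z_j).
\]
This is~\eqref{eq:exchange} when the cost of a binary node is its cut-rank.
For $Y\subseteq P_i$, we also have $\rho(Y\cap X),\rho(Y\cap\bar X)\leq\rho(Y)$, since every type in $Y$ occurs outside $Y$.
These are the only properties of signatures and costs used in Lemma~\ref{lem:local}.
As the stars survive with their children, the proof of Proposition~\ref{prop:dealt} gives a $k$-ranked layout that is $N$-close to $\cS$.

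Guess this layout by Lemma~\ref{lem:guess}.
For fixed $k$, an MSO sentence checks that the output is $k$-ranked.
\end{proof}

\end{document}
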